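\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\IPPM}{\operatorname{IPPM}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title{The distribution of inversions in partition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
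\keywords{Fishburn matrix, partition matrix, inversion sequence, local limit theorem, Poisson process, phase transition, generating function, bijection.}
\subjclass[2020]{05A16, 60C05, 05A15, 05A19}

\begin{document}

\begin{abstract}
The inversion polynomials $S_n(q)$ of partition matrices pass from the Fishburn numbers at $q=0$ to $n!$ at $q=1$. Chern and Fu asked whether their coefficients obey a limit law. We prove a local limit theorem whose limit is not Gaussian: it is the renormalized sum of the squared branch lengths in Aldous's construction of the continuum random tree. We find its Laplace transform in closed form, and we show that $S_n(\ee^{\lambda/n})$ has a third-order phase transition at $\lambda=2$. We also supply the generating series and the bijection that Chern and Fu asked for.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\label{sec:background}

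Write $[n]:=\{1,\ldots,n\}$. A \emph{partition matrix} on $[n]$ is an upper-triangular square matrix whose entries are disjoint sets with union $[n]$, subject to two conditions. No row or column consists of empty sets only, and the index $\col(j)$ of the column containing $j$ is weakly increasing in $j$. We write $\row(j)$ for the index of the row containing $j$, and $\PM_n$ for the set of these matrices.

Replacing each entry by its cardinality produces a \emph{Fishburn matrix}. Fishburn matrices encode interval orders \cite{Fis1985}, and they are equinumerous with ascent sequences and with the chord diagrams that Stoimenow and Zagier used to bound the number of Vassiliev invariants \cite{BCDK2010,Sto1998,Zag2001}. Partition matrices were introduced by Claesson, Dukes, and Kubitzke, who related them to the set $\bI_n$ of \emph{inversion sequences}, that is, integer sequences $e=(e_1,\ldots,e_n)$ with $0\le e_j<j$.

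\begin{theorem}[Claesson--Dukes--Kubitzke {\cite[Theorem~3]{CDK2011}}]\label{th:CDK}
For $P\in\PM_n$, let $e_j$ be the number of elements in the first $\row(j)-1$ columns of $P$. Then $\Pi(P):=(e_1,\ldots,e_n)$ defines a bijection $\Pi:\PM_n\to\bI_n$.
\end{theorem}

Following Chern and Fu \cite{CF2025}, an \emph{inversion} of $P$ is a pair $j<i$ with $\col(j)=\col(i)$ and $\row(j)>\row(i)$. Put
\[
S_n(q):=\sum_{P\in\PM_n}q^{\inv(P)}=\sum_{m}a(n,m)\,q^m .
\]
For instance, $S_5(q)=53+41q+20q^2+5q^3+q^4$. Each Fishburn matrix comes from exactly one partition matrix without inversions. Hence $S_n(0)$ is the $n$-th Fishburn number, whereas $S_n(1)=n!$.

\subsection{Main results and motivation}\label{sec:main}

Chern and Fu evaluated $S_n(-1)$, and they asked whether the numbers $a(n,m)$ follow a distributional law for large $n$ \cite[Question~5.2]{CF2025}. Earlier work might suggest a Gaussian answer. Inversions of random permutations and words are asymptotically normal \cite{CJZ2011}, and so is the dimension of a random Fishburn matrix \cite{HJS2023}; see \cite{HJ2021} for other statistics on Fishburn matrices. Here, however, the fluctuations come from the last few columns, which have size of order $\sqrt n$, and a different law appears.

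For $\theta>0$, define
\begin{align}\label{eq:Psi}
K_\theta(\zeta):=\int_0^\infty \ee^{-\theta y^2-\zeta y}\,dy,
\qquad
\Psi(\theta):=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}\ee^{-\tau^2/2}K_\theta(\ii\tau)^{-2\theta}\,d\tau .
\end{align}
The real part of $K_\theta(\ii\tau)$ is positive, and the power is the principal one. Let $\Delta$ be the forward difference in $m$, let $\gamma$ be Euler's constant, and let $I_n$ be the number of inversions of a uniformly random element of $\PM_n$.

\begin{theorem}\label{th:local}
There is a unique probability density $f$ such that
\[
\int_{-\infty}^\infty \ee^{-\theta z}f(z)\,dz=\Psi(\theta)\qquad\text{for all }\theta>0,
\]
and it is real analytic. For each fixed $r\ge0$, as $n\to\infty$,
\begin{align}\label{eq:local}
\Big(\frac n4\Big)^{r+1}\frac{\Delta^ra(n,m)}{n!}=f^{(r)}\Big(\frac{4m}{n}-\log n+2\Big)+o(1)
\end{align}
uniformly in $m\in\mathbb Z$. Moreover,
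\[
\E I_n=\frac n4\big(\log 2n+\gamma-2\big)+o(n),\qquad
\Var I_n\sim\Big(\frac12-\frac{\pi^2}{32}\Big)n^2 .
\]
\end{theorem}

\begin{remark}
Let $0=u_0<u_1<u_2<\cdots$, where $u_1,u_2,\ldots$ are the points of a Poisson process of intensity $u\,du$. Their gaps are the branch lengths in Aldous's line-breaking construction of the continuum random tree \cite{Ald1991}. We shall see that $f$ is the density of
\begin{align}\label{eq:Z}
Z:=\lim_{N\to\infty}\Big(\sum_{j=1}^N(u_j-u_{j-1})^2-2\log u_N\Big).
\end{align}
Sums of squared spacings go back to Greenwood \cite{Gre1946}. We know of no earlier determination of the law of $Z$.
\end{remark}

The same function $\Psi$ describes how $S_n(q)$ departs from $n!$ near $q=1$, up to a sharp threshold.

\begin{theorem}\label{th:window}
The following statements hold as $n\to\infty$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The function $\Psi$ extends analytically to $\Re\theta>-\frac12$, and for each complex $\lambda$ with $\Re\lambda<2$,
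\[
S_n(\ee^{\lambda/n})=n!\,n^{\lambda/4}\big(\ee^{-\lambda/2}\Psi(-\lambda/4)+o(1)\big).
\]
\item For each real $\lambda>0$,
\[
\frac1n\log\frac{S_n(\ee^{\lambda/n})}{n!}\to
\Lambda(\lambda):=\max_{0\le\ell<1}\int_0^\ell\Big(\log\frac{\ee^{\lambda x}-1}{\lambda x}-\frac{x}{1-x}\Big)dx .
\]
We have $\Lambda(\lambda)=0$ for $\lambda\le2$ and $\Lambda(\lambda)>0$ for $\lambda>2$, with $\Lambda(\lambda)\sim\frac{3}{100}(\lambda-2)^3$ as $\lambda\downarrow2$.
\end{enumerate}
\end{theorem}

Two exact results complete the paper. The first answers \cite[Question~5.1]{CF2025}. We set $S_0(q):=1$.

\begin{theorem}\label{th:gf}
With ${m\brack m_1,\ldots,m_j}_q$ the $q$-multinomial coefficient, let
\[
G_j(t):=\sum_{m_1,\ldots,m_j\ge0}{m_1+\cdots+m_j\brack m_1,\ldots,m_j}_q\,t^{m_1+\cdots+m_j}.
\]
Then
\[
\sum_{n\ge0}S_n(q)\,t^n=\sum_{r\ge0}\prod_{j=1}^r\Big(1-\frac1{G_j(t)}\Big).
\]
\end{theorem}

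At $q=0$ we have $G_j(t)=(1-t)^{-j}$, which gives Zagier's series for the Fishburn numbers \cite{Zag2001}.

A partition matrix is \emph{improper} if in every column the first and second smallest elements share a row, as do the third and fourth, and so on. Its \emph{semi-weight} is $\sum_d\lceil n_d/2\rceil$, where $n_d$ is the number of elements in column $d$. Let $\IPPM_n$ be the set of improper matrices on $[n]$. Let $\bI_n(-,-,=)$ consist of the inversion sequences in which each value occurs either once, or twice in adjacent positions. Chern and Fu showed that both sets have $S_n(-1)$ elements, and they asked for a direct bijection \cite[Section~5]{CF2025}.

\begin{theorem}\label{th:bij}
There is an explicit bijection $\IPPM_n\to\bI_n(-,-,=)$ that sends the semi-weight to the number of distinct entries.
\end{theorem}

The other half of \cite[Question~5.2]{CF2025} asks whether $S_n(q)$ is unimodal. We do not settle this; see Section~\ref{sec:outlook}.

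\subsection{Outline}

Section~\ref{sec:gaps} translates inversions into the language of inversion sequences. The proof of Theorem~\ref{th:local} then has three steps:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item construct $Z$ and compute its Laplace transform (Section~\ref{sec:Z});
\item show that the rescaled $I_n$ converges to $Z$ in distribution (Section~\ref{sec:weak});
\item extend the cancellation at $q=-1$ to the whole unit circle (Section~\ref{sec:circle}).
\end{enumerate}
Theorem~\ref{th:window} is proved in Section~\ref{sec:window}, and Theorems~\ref{th:gf} and~\ref{th:bij} in Section~\ref{sec:exact}. Section~\ref{sec:outlook} collects open problems.

\subsection{List of notation}

Intervals of positions or values are intervals of integers.
\begin{itemize}[leftmargin=2.75cm,labelwidth=2.75cm,labelsep=0pt,align=left]
\item[$X_{j,i}$] indicator that $j<i$ is an inversion (Lemma~\ref{le:translate})
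\item[$p_d$] largest probability that a set of size $d$ is free (Lemma~\ref{le:free})
\item[$\mu(L)$] mean of $q^{\inv}$ over the permutations of $[L]$ (Lemma~\ref{le:word})
\item[$\Sigma_U$] sum of the squared Poisson gaps in $[0,U]$ (Section~\ref{sec:Z})
\item[$Z_n$] the rescaled variable $4I_n/n-\log n+2$
\end{itemize}

\section{Gaps in inversion sequences}\label{sec:gaps}

\begin{definition}
The \emph{values} of $e\in\bI_n$ are the integers that occur in it. A set of integers is \emph{free} if it contains no value. The \emph{depth} of an integer $j\le n$ is $n-j$.
\end{definition}

\begin{lemma}\label{le:translate}
Let $e=\Pi(P)$ have values $0=v_1<\cdots<v_D$, and put $v_{D+1}:=n$. Then the $d$-th column of $P$ holds the elements of $(v_d,v_{d+1}]$. Consequently, $\inv(P)=\sum_{j<i}X_{j,i}$, where $X_{j,i}$ is the indicator that $[j,i-1]$ is free and $e_j>e_i$.
\end{lemma}

\begin{proof}
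Every row of $P$ is occupied, so the values of $e$ are exactly the numbers of elements in the first $0,1,\ldots,D-1$ columns. This gives the first claim. Thus $j<i$ share a column if and only if $[j,i-1]$ is free. Also, $\row(j)>\row(i)$ if and only if $e_j>e_i$.
\end{proof}

This is a statistic on inversion sequences of the kind sought in \cite[Question~5.3]{CF2025}. From now on, $e$ is uniformly random, so that its entries are independent, and we call the intervals $(v_d,v_{d+1}]$ its \emph{columns}.

\begin{lemma}\label{le:free}
For $A=\{a_1<\cdots<a_d\}\subseteq[n-1]$,
\begin{align}\label{eq:free}
\Prob(A\text{ is free})=\prod_{r=1}^d\frac{a_r-r+1}{n-r+1}\le\prod_{r=1}^d\frac{a_r}{n}.
\end{align}
For given $d$, this probability is largest when $A=[n-d,n-1]$, and it then equals $p_d:=(n-d)^d(n-d)!/n!$. Given that $A$ is free, the entries are independent, and $e_l$ is uniform on $[0,l-1]\setminus A$. In particular, $e_j,\ldots,e_i$ are then identically distributed whenever $[j,i-1]\subseteq A$.
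\end{lemma}

\begin{proof}
As $l$ runs from $1$ to $n$, the size of $[0,l-1]\setminus A$ takes each of the values $1,\ldots,n-d$, and it repeats the value $a_r-r+1$ at $l=a_r+1$. Multiplying these sizes and dividing by $n!$ gives the equality. The two bounds follow from $a_r\le n$ and $a_r-r+1\le n-d$. The last assertions are immediate.
\end{proof}

If $j$ has depth $s$ and $1\le d\le s$, then \eqref{eq:free} gives
\begin{align}\label{eq:interval}
\Prob\big([j,j+d-1]\text{ is free}\big)\le\exp\Big(-\sum_{r=0}^{d-1}\frac{s-r}{n}\Big)\le \ee^{-ds/2n}.
\end{align}

\begin{lemma}\label{le:mean}
We have $\E I_n=\frac n4(\log2n+\gamma-2)+o(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:free},
\begin{align}\label{eq:EX}
\E X_{j,j+d}=\frac{j^d(n-d)!}{n!}\cdot\frac12\Big(1-\frac1j\Big).
\end{align}
Summing over $j\le n-d$ gives $\frac12p_d\big(\frac{n-d}{d+1}+O(1)\big)$. Now $p_d\le \ee^{-d^2/2n}$ for all $d$, and $p_d=\ee^{-d^2/2n}\big(1+O(d/n+d^3/n^2)\big)$ for $d\le n^{2/3}$. Hence
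\[
\E I_n=\frac n2\sum_{d\ge1}\frac{\ee^{-d^2/2n}}{d+1}+O(\sqrt n).
\]
To finish, use $\sum_{d\ge1}\big(\frac1d-\frac1{d+1}\big)=1$ and $\sum_{d\ge1}\ee^{-\epsilon d^2}/d=\frac12(\gamma-\log\epsilon)+o(1)$ as $\epsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{le:word}
Put $\mu(L):=\prod_{j=1}^L(1+q+\cdots+q^{j-1})/j$. Let $w$ be a word of $L$ independent, identically distributed integers, and let $\tau$ be its number of pairs of equal letters. For $q\ge1$,
\[
q^{-\E\tau}\mu(L)\le\E\, q^{\inv(w)}\le\mu(L).
\]
\end{lemma}

\begin{proof}
Breaking ties at random turns $w$ into a uniform permutation $\sigma$ that is independent of the multiset of letters, and hence of $\tau$. We have $\E\,q^{\inv(\sigma)}=\mu(L)$ and $\inv(\sigma)-\tau\le\inv(w)\le\inv(\sigma)$. Now apply Jensen's inequality to $q^{-\tau}$.
\end{proof}

\section{The limiting random variable}\label{sec:Z}

Let $\Sigma_U$ be the sum of the squared lengths of the pieces into which the Poisson points $u_1,u_2,\ldots$ cut $[0,U]$. Equivalently,
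\[
\Sigma_U=2\iint_{0<a<b<U}\mathbf 1\{(a,b)\text{ contains no point}\}\,da\,db ,
\]
and the event in the integrand has probability $\ee^{-(b^2-a^2)/2}$.

\begin{lemma}\label{le:Z}
As $U\to\infty$, the variable $\Sigma_U-2\log U$ converges almost surely and in $L^2$. Its limit $Z$, which is therefore the limit in \eqref{eq:Z}, satisfies
\[
\E Z=\gamma+\log2,\qquad \Var Z=8-\frac{\pi^2}2 .
\]
\end{lemma}

\begin{proof}
Putting $y=b-a$ and integrating over $a$, we find
\[
\E\Sigma_U=2\int_0^U\frac{\ee^{-y^2/2}-\ee^{-Uy+y^2/2}}{y}\,dy=2\log U+\gamma+\log2+o(1).
\]
Disjoint intervals give independent events. An ordered pair of overlapping intervals is specified by its union $(a,b)$, its intersection $(c,d)$, and one of four choices. The pairs with a given union of length $y$ thus have measure $2y^2$. For $V>U$, it follows that
\[
\Var(\Sigma_V-\Sigma_U)\le4\int_U^\infty\!\!\int_0^b2y^2\ee^{-yb/2}\,dy\,db\le\frac{64}{U^2}.
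\]
This proves convergence in $L^2$. The bound is summable over integers $U$, and $\Sigma_U$ is monotone in $U$, so the convergence is also almost sure.

The same parametrization gives $\Var Z=4(A-4B)$, where
\[
A=\int_0^\infty\!\!\int_0^\infty2y^2\ee^{-ay-y^2/2}\,da\,dy=2,\qquad
B=\int_{0<a<c<d<b}\ee^{-(b^2-a^2+d^2-c^2)/2}.
\]
In $B$, put $y=b-a$ and $d-c=ry$, and integrate over $a$, $c-a$ and $y$ in turn. The result is
\[
B=\frac12\int_0^1\log\frac{1+2r-r^2}{1+r^2}\,\frac{dr}{r(1+r)} .
\]
The substitution $r\mapsto\frac{1-r}{1+r}$ fixes the logarithm and turns the measure into $dr/(1-r)$. Averaging the two forms and putting $x=2r/(1-r^2)$, we obtain
\[
B=\frac14\int_0^\infty\log\frac{1+x}{\sqrt{1+x^2}}\,\frac{dx}x=\frac12\Big(\frac{\pi^2}{12}-\frac{\pi^2}{48}\Big)=\frac{\pi^2}{32}.\qedhere
\]
\end{proof}

The next theorem rests on an explicit martingale, which we build by Laplace's method of contour integrals.

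\begin{theorem}\label{th:laplace}
For every $\theta>0$, we have $\E\,\ee^{-\theta Z}=\Psi(\theta)$.
\end{theorem}

\begin{proof}
Write $K=K_\theta$. Two integrations by parts show that $K(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})$ for $\Re\zeta\ge0$. On the imaginary axis, $\Re K(\ii\tau)=\frac12\sqrt{\pi/\theta}\,\ee^{-\tau^2/4\theta}>0$. By the minimum principle, $\Re K>0$ on the closed right half-plane. Thus $K^{-2\theta}$ is well defined there, and it is $O((1+|\zeta|)^{2\theta})$. For $u\ge0$, set
\[
H_\theta(u):=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty \ee^{-\tau^2/2}K(u+\ii\tau)^{-2\theta}\,d\tau .
\]
This function is real and continuous, and $H_\theta(0)=\Psi(\theta)$. By dominated convergence,
\begin{align}\label{eq:H}
H_\theta(u)\sim u^{2\theta}\qquad(u\to\infty).
\end{align}

Put $\chi(\zeta):=\ee^{\zeta^2/2}K(\zeta)^{-2\theta}$. Integrating the $y$-derivative of $\ee^{-\theta y^2-\zeta y}$ gives $2\theta K'=\zeta K-1$, and therefore
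\begin{align}\label{eq:chi}
K\chi'=\chi .
\end{align}
Let $g(u):=\ee^{-u^2/2}H_\theta(u)$. Moving the line of integration from $\Re\zeta=u$ to $\Re\zeta=1$, and then integrating by parts, we get
\[
g(u)=\frac1{\ii\sqrt{2\pi}}\int_{\Re\zeta=1}\ee^{-\zeta u}\chi(\zeta)\,d\zeta,\qquad
u\,g(u)=\frac1{\ii\sqrt{2\pi}}\int_{\Re\zeta=1}\ee^{-\zeta u}\chi'(\zeta)\,d\zeta .
\]
Fubini's theorem and \eqref{eq:chi} now yield
\begin{align}\label{eq:harmonic}
\int_0^\infty \ee^{-\theta y^2}(u+y)\,g(u+y)\,dy=g(u).
\end{align}

Given the points up to $u_N=u$, the next gap has density $(u+y)\ee^{(u^2-(u+y)^2)/2}$. So \eqref{eq:harmonic} says that
\[
M_N^{(\theta)}:=\ee^{-\theta\Sigma_{u_N}}H_\theta(u_N)
\]
is a martingale with mean $\Psi(\theta)$. By \eqref{eq:H} and Lemma~\ref{le:Z}, it converges almost surely to $\ee^{-\theta Z}$. Applying \eqref{eq:H} to both $\theta$ and $2\theta$, we find positive constants with $H_\theta^2\le C_1H_{2\theta}+C_2$ on $[0,\infty)$. Hence
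\[
\E\big(M_N^{(\theta)}\big)^2\le C_1\,\E M_N^{(2\theta)}+C_2=C_1\Psi(2\theta)+C_2 .
\]
The martingale is therefore uniformly integrable, and its limit has mean $\Psi(\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{th:local}}

\subsection{Convergence in distribution}\label{sec:weak}

Fix $U\ge1$ and put $T:=\lfloor U\sqrt n\rfloor$. Write $I_n=I^{\mathrm{top}}+I^{\mathrm{rest}}$, where $I^{\mathrm{top}}$ is the sum of the $X_{j,i}$ with $j\ge n-T$.

\begin{lemma}\label{le:top}
As $n\to\infty$, the variable $4I^{\mathrm{top}}/n$ converges to $\Sigma_U$ in distribution and with all moments.
\end{lemma}

\begin{proof}
Consider the independent points $(n-e_l)/\sqrt n$. Each lies in $[0,U]$ with probability at most $T/(n-T)=o(1)$. The expected number of them at $s/\sqrt n$ is $\sum_{l>n-s}1/l\sim s/n$, uniformly for $1\le s\le T$. By the Poisson limit theorem for independent rare points (see \cite[Chapter~16]{Kal2002}), they converge on $[0,U]$ to a Poisson process of intensity $u\,du$. Let $Y$ be the number of pairs $n-T\le j<i$ that share a column. It follows that $2Y/n$ converges to $\Sigma_U$ in distribution.

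Now condition on the positions and values of the entries that are at least $n-T$. Their number is bounded in probability, and each position belongs to at most $T$ of the pairs. The other entries $e_l$ with $l\ge n-T$ are independent and uniform on $[0,n-T-1]$. A pair of them in a common column is an inversion with probability $\frac12+O(1/n)$, and disjoint pairs are independent. The conditional variance of $I^{\mathrm{top}}$ is thus $O(T^3)=o(n^2)$, and $(I^{\mathrm{top}}-Y/2)/n\to0$ in probability. Moments converge because $I^{\mathrm{top}}/n$ is bounded.
\end{proof}

\begin{lemma}\label{le:rest}
There is an absolute constant $C$ such that $\Var I^{\mathrm{rest}}\le Cn^2/U^2$.
\end{lemma}

\begin{proof}
Suppose first that $j<i<j'<i'$, and put $d=i-j$ and $d'=i'-j'$. By Lemma~\ref{le:free},
\[
\E X_{j,i}X_{j',i'}=\E X_{j,i}\cdot\prod_{r=0}^{d'-1}\frac{j'-d}{n-d-r}\cdot\frac12\Big(1-\frac1{j'-d}\Big).
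\]
Since $j'\le n-r$, replacing $d$ by $0$ can only increase the factors after $\E X_{j,i}$. By \eqref{eq:EX}, their product then becomes $\E X_{j',i'}$. So the covariance is nonpositive.

Suppose next that $[j,i]$ and $[j',i']$ meet, with union $[a,a+d]$. There are at most $4(d+1)^2$ ordered pairs with this union, and $X_{j,i}X_{j',i'}=1$ forces $[a,a+d-1]$ to be free. With $s=n-a$, the bound \eqref{eq:interval} gives
\[
\Var I^{\mathrm{rest}}\le\sum_{T<s<n}\sum_{d\ge1}4(d+1)^2\ee^{-ds/2n}=O\Big(\sum_{s>T}\frac{n^3}{s^3}\Big)=O\Big(\frac{n^2}{U^2}\Big).\qedhere
\]
\end{proof}

Let $n\to\infty$ and then $U\to\infty$. By Lemmas~\ref{le:Z}, \ref{le:top} and~\ref{le:rest}, the variable $4(I_n-\E I_n)/n$ converges to $Z-\E Z$ in distribution, and its variance converges to $\Var Z$. Together with Lemma~\ref{le:mean}, this proves the mean and variance formulas of Theorem~\ref{th:local}, and also that
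\begin{align}\label{eq:weak}
Z_n:=\frac{4I_n}{n}-\log n+2\longrightarrow Z\quad\text{in distribution}.
\end{align}

\subsection{Cancellation on the unit circle}\label{sec:circle}

We use the familiar device of conditioning until many independent summands appear. Each summand will come from sliding one boundary between two columns.

\begin{theorem}\label{th:circle}
There are constants $c,C>0$ such that, for all $n\ge1$ and $|t|\le\pi$,
\[
|S_n(\ee^{\ii t})|\le C\,n!\,\ee^{-cn|t|}.
\]
\end{theorem}

\begin{proof}
We may assume that $t>0$. Put $\rho:=8^{-3}\ee^{-12}$, $\epsilon:=\rho/576$, and
\[
M:=\max\big(3,\lfloor(2t)^{-1/2}\rfloor\big),\qquad k:=\lfloor n/M\rfloor,\qquad N:=\lfloor\epsilon n/M^2\rfloor .
\]
Since $M^2\le9\pi/t$, it suffices to show that $|\E\,\ee^{\ii tI_n}|=O(\ee^{-c'N})$ for an absolute $c'>0$. We may assume that $N\ge1$. Then $n/M\ge3/\epsilon$ and $k\ge n/2M\ge N$.

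Let $R:=(n-k-3MN,\,n-k]$. We have $|R|\le\epsilon n$ and $n-k-|R|\ge n/2$. Cut $R$ into $N$ consecutive \emph{zones}, and cut each zone into three consecutive \emph{windows} of size $M$. Call the entry $e_l$ \emph{upper} if $l>n-k$, and \emph{inner} if $l\in R$. No other entry can take a value in $R$. A zone is \emph{good} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item in each of its three windows, exactly one upper entry takes its value;
\item no inner entry takes a value in the zone;
\item the entries whose positions lie in the zone are distinct.
\end{enumerate}

\emph{Step 1: there are many good zones.} Reveal, zone by zone, the upper entries that take values in it. At each stage the unrevealed upper entries are independent, and each falls in a given window of the current zone with probability between $M/n$ and $2M/n$. As long as at least $k/2$ of them remain, (i) has conditional probability at least
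\[
(k/4)^3(M/n)^3(1-6M/n)^k\ge\rho .
\]
The probability that more than $k/2$ upper entries fall in $R$ is at most $2^k(2\epsilon)^{k/2}\le \ee^{-N}$. By the Chernoff bound, at least $\rho N/2$ zones satisfy (i), except with probability $\ee^{-N}+\ee^{-\rho N/8}$.

Next reveal the inner entries from left to right. Call one \emph{bad} if its value lies in $R$, or if it repeats an earlier entry with position in the same zone. The conditional probability of this is at most $4|R|/n$. So the number of bad entries is dominated by a binomial variable with mean $4|R|^2/n\le36\epsilon N=\rho N/16$. It is at most $\rho N/8$, except with probability $\ee^{-\rho N/48}$. A bad entry spoils (ii) or (iii) for at most two zones. Hence there are at least $\rho N/4$ good zones, except with probability $3\ee^{-\rho N/48}$.

\emph{Step 2: good zones contribute independently.} A good zone contains exactly three values $v^-<v<v^+$. We allow two operations on it:
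\begin{itemize}
\item change the entry equal to $v$ to any integer in the middle window;
\item permute the entries in the positions $(v^-,v^+]$.
\end{itemize}
By (ii), the permuted entries are smaller than every element of the zone, so both operations produce inversion sequences. They preserve the set of good zones and the numbers $v^\pm$ of each good zone. They therefore partition $\bI_n$ into classes, each of which is a product over the good zones.

The first operation does not change the relative order of any two entries. Thus the operations affect inversions only in the columns $(v^-,v]$ and $(v,v^+]$. On a class, $I_n$ is consequently a constant plus a sum of independent variables $\xi$, one for each good zone. To describe $\xi$, put $L=v^+-v^-$, so that $M<L<3M$. The number $y=v-v^-$ is uniform on $M$ consecutive integers. Given $y$, condition (iii) shows that $\xi$ is the total number of inversions of two independent uniform permutations of sizes $y$ and $L-y$.

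\emph{Step 3: each good zone causes cancellation.} Suppose that $t>1/18$. Then $M=3$ and $L\ge4$, so one of the two permutations has size at least two. The product formula for $\mu$ in Lemma~\ref{le:word}, taken at $q=\ee^{\ii t}$, gives $|\E\,\ee^{\ii t\xi}|\le\cos(t/2)\le\cos(1/36)$.

Suppose instead that $t\le1/18$. Then $\frac9{32}\le tM^2\le\frac12$ and $0\le t\xi\le tL^2/2<\pi$. If $\xi'$ is an independent copy of $\xi$, then
\[
1-|\E\,\ee^{\ii t\xi}|^2=\E\big(1-\cos t(\xi-\xi')\big)\ge\frac{4t^2}{\pi^2}\Var\xi .
\]
Up to an additive constant, $\E(\xi\mid y)=\frac12(y-L/2)^2$. Since $y$ is symmetric about its mean,
\[
\Var\xi\ge\frac14\Var\big((y-\E y)^2\big)=\frac{(M^2-1)(M^2-4)}{720}\ge\frac{M^4}{1600}.
\]

In both cases $|\E\,\ee^{\ii t\xi}|\le\beta$ for an absolute constant $\beta<1$. Averaging over the classes, we conclude that $|\E\,\ee^{\ii tI_n}|\le\beta^{\rho N/4}+3\ee^{-\rho N/48}$.
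\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $\phi_n$ and $\phi$ be the characteristic functions of $Z_n$ and $Z$. By \eqref{eq:weak}, $\phi_n\to\phi$ pointwise. By Theorem~\ref{th:circle}, $|\phi_n(x)|\le C\ee^{-4c|x|}$ for $|x|\le\pi n/4$. So $\phi$ decays exponentially, and $Z$ has a real analytic density $f$. Theorem~\ref{th:laplace} gives the Laplace transform of $f$ on $(0,\infty)$, and this transform determines $f$.

With $z=4m/n-\log n+2$, Fourier inversion shows that the left-hand side of \eqref{eq:local} equals
\[
\frac1{2\pi}\int_{|x|\le\pi n/4}\Big(\frac n4\big(\ee^{-4\ii x/n}-1\big)\Big)^r\ee^{-\ii xz}\phi_n(x)\,dx .
\]
By dominated convergence, this differs from $\frac1{2\pi}\int(-\ii x)^r\ee^{-\ii xz}\phi(x)\,dx=f^{(r)}(z)$ by $o(1)$, uniformly in $z$. The mean and variance were obtained in Section~\ref{sec:weak}.
\end{proof}

\section{Proof of Theorem~\ref{th:window}}\label{sec:window}

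Throughout this section, $q=\ee^{\lambda/n}$, and implied constants may depend on $\lambda$.

\subsection{Below the threshold}

Define a nonincreasing function by $b(s):=\sqrt n$ for $s\le\sqrt n$, and $b(s):=\sqrt n\,(\sqrt n/s)^{3/4}$ for $s>\sqrt n$. Note that $b(s)\ge n^{1/8}$ for $s\le n$. Call a pair $j<i$ \emph{short} if $i-j\le b(n-j)$. Write $I_n=I'+I''$, where $I'$ counts the short inversions.

\begin{lemma}\label{le:short}
We have $\E I''=O(n)$, and $\E\, q^{I'-\E I'}=O(1)$ for every real $\lambda$.
\end{lemma}

\begin{proof}
Every pair with $n-j\le\sqrt n$ is short. So \eqref{eq:interval} gives
\[
\E I''\le\sum_{\sqrt n<s<n}\ \sum_{d>b(s)}\ee^{-ds/2n}=O\Big(\sum_{s>\sqrt n}\frac ns\,\ee^{-(s/\sqrt n)^{1/4}/2}\Big)=O(n).
\]
Changing $e_l$ from $v$ to $v'$ affects $X_{j,i}$ only if $l\in\{j,i\}$ or if $[j,i-1]$ contains $v$ or $v'$. It therefore changes $I'$ by at most
\[
b(n-v)^2+b(n-v')^2+2b(n-l)\le4n .
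\]
Reveal the entries in order, and let $\delta_l$ be the martingale increments of $I'$. Then $|\delta_l|\le4n$, and the conditional variance of $\delta_l$ is $O(\sigma_l^2)$, where $\sigma_l^2:=\E\, b(n-e_l)^4+b(n-l)^2$. The conditional mean of $q^{\delta_l}$ is thus at most $\exp(O(\sigma_l^2/n^2))$. Finally,
\[
\sum_l\sigma_l^2=\sum_{s=1}^nb(s)^4\sum_{l>n-s}\frac1l+O(n^{3/2})=O(n^2).
\]
Here we bound the inner sum by $2s/n$ when $s\le n/2$, and we note that the terms with $s>n/2$ contribute $O(n^{3/2})$.
\end{proof}

\begin{lemma}\label{le:long}
If $0<\lambda<2$, then $\E\, q^{I''}=O(1)$.
\end{lemma}

\begin{proof}
Choose $0<\eta\le\frac14$ with $\kappa:=\frac12-\frac\lambda4-8\lambda\eta>0$, and let $n$ be large. Call a column \emph{long} if its size $L$ exceeds $b(s_0)$, where $s_0$ is the depth of its first position. Every inversion counted by $I''$ lies in a long column.

For a long column, let $h$ be the largest power of two not exceeding $\eta L$. The \emph{core} of the column is the interval from its first to its last position of depth divisible by $h$. Write the core as $J=[n-s,n-s+d]$. Fewer than $h$ positions are lost at each end, so $s\ge d\ge L/2$ and $s_0\le2s$. It follows that
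\begin{align}\label{eq:core}
d\ge b(s)/4\qquad\text{and}\qquad s\ge\sqrt n/4 .
\end{align}
At most $2\eta L^2\le8\eta d^2$ inversions of the column fail to lie inside $J$.

Let $\mathcal J$ be the set of all intervals that can occur as cores. We sum over all families of disjoint members of $\mathcal J$, and for each family we retain only the requirement that every set $[n-s,n-s+d-1]$ be free. By Lemmas~\ref{le:free} and~\ref{le:word},
\[
\E\, q^{I''}\le\prod_{J\in\mathcal J}(1+\omega_J),\qquad
\omega_J:=q^{8\eta d^2}\mu(d+1)\prod_{r=0}^{d-1}\Big(1-\frac{s-r}n\Big).
\]
Since $s\ge d$, the last product is at most $\exp\big(-\frac{ds}{2n}-\frac{d^3}{6n^2}\big)$. The inequality $\sinh(x)/x\le \ee^{x^2/6}$ gives
\[
\log\mu(d+1)\le\frac{\lambda d^2}{4n}+\frac{\lambda^2d^3}{72n^2}+O(1).
\]
Using $d^2\le ds$ and $\lambda<2$, we obtain $\omega_J=O(\ee^{-\kappa ds/n})$.

Now let $\sigma$ and $\delta$ be powers of two, and consider the cores with $\sigma\le s<2\sigma$ and $\delta\le d<2\delta$. The depths of their endpoints are divisible by a power of two exceeding $\eta\delta/2$, so there are $O(\sigma/\delta)$ such cores. With $u=\sigma/\sqrt n$, the bounds \eqref{eq:core} give $u\ge\frac18$ and $\delta\ge c\sqrt n\,u^{-3/4}$ for an absolute $c>0$. Summing over $\delta$ yields $O(u^{7/4}\ee^{-c\kappa u^{1/4}})$, and summing this over $\sigma$ yields $\sum_J\omega_J=O(1)$.
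\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}\,(1)]
We have
\[
I'-\E I'-O(n)\le I_n-\E I_n\le I'-\E I'+I'' .
\]
For $\lambda\le0$, the left inequality and Lemma~\ref{le:short} show that $\E\, q^{I_n-\E I_n}=O(1)$. For $0<\lambda<2$, the same bound follows from the right inequality, Lemmas~\ref{le:short} and~\ref{le:long}, and H\"older's inequality with an exponent $p>1$ such that $p\lambda<2$.

By Lemma~\ref{le:mean}, $\E\,\ee^{\lambda Z_n/4}$ is therefore bounded for every real $\lambda<2$. Hence $\ee^{\lambda Z_n/4}$ is uniformly integrable whenever $\Re\lambda<2$. By \eqref{eq:weak}, its mean tends to $\E\,\ee^{\lambda Z/4}$, which is analytic in this half-plane and continues $\Psi(-\lambda/4)$. It remains to note that $S_n(\ee^{\lambda/n})=n!\,n^{\lambda/4}\ee^{-\lambda/2}\,\E\,\ee^{\lambda Z_n/4}$.
\end{proof}

\subsection{The exponential growth rate}

\begin{proof}[Proof of Theorem~\ref{th:window}\,(2)]
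Uniformly for $0\le d<n$ and $\ell=d/n$, a Riemann sum and Stirling's formula give
\begin{align*}
\log\mu(d)&=n\int_0^\ell\log\frac{\ee^{\lambda x}-1}{\lambda x}\,dx+O(1),\\
\log p_d&=-n\int_0^\ell\frac{x\,dx}{1-x}+O(\log n).
\end{align*}
The factors of $\mu$ increase and lie in $[1,\ee^\lambda]$. In particular, $\mu(L)\mu(L')\le\mu(L+L')$.

For the lower bound, fix $\ell<1$, put $d=\lfloor\ell n\rfloor$, and condition on $[n-d,n-1]$ being free. The last $d+1$ entries then share a column, and they are independent and uniform on a set of size $n-d$. Their expected number of equal pairs is $O(n)$. By Lemma~\ref{le:word}, $\E\, q^{I_n}\ge \ee^{-O(1)}p_d\,\mu(d)$, with an implied constant depending on $\ell$.

For the upper bound, fix $\delta>0$. The columns of size at most $\delta n$ contain at most $\delta n^2$ inversions in total. The other columns form a family of at most $1/\delta$ intervals, and there are $n^{O(1/\delta)}$ possible families. For a given family, the positions that are not last in their interval must form a free set, say of size $d$. By Lemmas~\ref{le:free} and~\ref{le:word}, this family contributes at most $\ee^{\lambda\delta n+\lambda/\delta}p_d\,\mu(d)$ to $\E\, q^{I_n}$. Letting $n\to\infty$ and then $\delta\to0$ proves that the limit is $\Lambda(\lambda)$.

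Finally, $\log\frac{\ee^y-1}{y}\le\frac y2+\frac{y^2}{24}$. So the integrand defining $\Lambda$ is negative on $(0,1)$ when $\lambda\le2$. When $\lambda>2$, it is positive for small $x>0$. As $\lambda\downarrow2$, every maximizing $\ell$ tends to $0$, and near $0$ the integrand is $\frac{\lambda-2}2x-\big(\frac56+o(1)\big)x^2$. This gives $\Lambda(\lambda)\sim\frac3{100}(\lambda-2)^3$.
\end{proof}

\section{Proofs of Theorems~\ref{th:gf} and \ref{th:bij}}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{th:gf}]
Reading the row indices of the elements of a column in order gives a word, and the inversions in that column are the inversions of the word. By MacMahon's theorem \cite[Theorem~3.6]{And1998}, the nonempty words on $j$ letters have generating function $G_j(t)-1$ by length and inversions.

We sieve out the empty rows. For dimension $D$, allow only the rows in a set $R\subseteq[D]$ to be occupied. Inclusion--exclusion gives
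\[
\sum_{n\ge0}S_n(q)t^n=\sum_{D\ge0}\sum_{R\subseteq[D]}(-1)^{D-|R|}\prod_{d=1}^D\big(G_{|R\cap[d]|}(t)-1\big).
\]
Since $G_0=1$, a term with $D\ge1$ vanishes unless $1\in R$. Fix $r=|R|$. The $j$-th element of $R$, together with the run of nonelements after it, contributes
\[
(G_j-1)\sum_{i\ge0}(1-G_j)^i=1-\frac1{G_j}.
\]
Each factor $G_j-1$ is divisible by $t$, so all these manipulations are valid for formal power series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bij}]
Let $Q\in\IPPM_n$ have semi-weight $k$. We compose three bijections. The first is taken from \cite[Section~3]{CF2025}, and the second uses the standard insertion code for permutations.

\emph{Step 1.} In each column of $Q$, merge the first two elements, then the next two, and so on. Renumber the resulting elements, and mark the columns that had odd size. This gives an arbitrary matrix in $\PM_k$ with $2k-n$ marked columns. Apply $\Pi$, and transfer the mark from the column $(v_d,v_{d+1}]$ to the value $v_d$. We obtain an arbitrary $e\in\bI_k$ with $2k-n$ marked values.

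\emph{Step 2.} Start with the word $0$, and for $j=1,\ldots,k$ insert $j$ immediately after $e_j$. This is a bijection from $\bI_k$ to the arrangements of $\{0,\ldots,k\}$ that begin with $0$. By induction, a letter is followed by a larger one exactly when it is a value of $e$. Cut the word after each unmarked letter. The pieces are increasing, so they form an ordered partition of $\{0,\ldots,k\}$ into $n-k+1$ blocks, with $0$ in the first block. Every such partition arises exactly once, as one sees by writing its blocks in increasing order and marking the letters that are not last in their block.

\emph{Step 3.} Rebuild this partition from $\{0\}$ by adding $i=1,\ldots,k$ in turn, and construct a sequence along the way. Suppose that $j+1$ blocks are present just before $i$ is added. For a unique $c\in[j+1]$, the element $i$ either joins the $c$-th block or opens a new block directly after it. Append to the sequence the $c$-th smallest nonnegative integer not yet used, once in the first case and twice in the second.

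Before this step, the sequence has length $i-1+j$ and has $i-1$ distinct entries. So exactly $j+1$ unused integers are admissible as its next entry, and they are the $j+1$ smallest unused ones. The step is therefore reversible. The sequences produced are precisely the members of $\bI_n(-,-,=)$ with $k$ distinct entries.
\end{proof}

\begin{example}
The matrix $(\{1,2,3\})$ has semi-weight $2$. Step~1 gives $e=(0,0)$ with the value $0$ marked. Step~2 gives the word $021$ and the ordered partition $(\{0,2\},\{1\})$. Step~3 gives $(0,0,1)$.
\end{example}

\begin{remark}
Lemma~\ref{le:translate} also answers \cite[Question~5.5]{CF2025}, which asks for the image $\Pi(\IPPM_n)$. It consists of the $e\in\bI_n$ such that $e_j=e_{j+1}$ whenever $j\in[n-1]$ is not a value and its distance from the largest value below it is odd.
\end{remark}

\section{Outlook}\label{sec:outlook}

The unimodality of $S_n(q)$ remains open, but Theorem~\ref{th:local} converts its central part into a problem about a single function. By the case $r=0$, the largest coefficient occurs at $m=\frac n4\log n+O(n)$. Suppose that $f'$ has exactly one zero and that this zero is simple. Then the cases $r=1,2$ show that, for each fixed $C$ and all large $n$, the coefficients with $|m-\frac n4\log n|\le Cn$ form a unimodal sequence. In the other direction, if $f$ is not unimodal, then $S_n(q)$ fails to be unimodal for all large $n$.

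\begin{question}
Is $f$ unimodal? Is $Z$ even self-decomposable?
\end{question}

At $\lambda=2$, Theorem~\ref{th:window} gives only the exponential order.

\begin{question}
What is the asymptotic behavior of $S_n(\ee^{2/n})$, and how large is the last column of a partition matrix chosen with weight $\ee^{2\inv(P)/n}$?
\end{question}

Lastly, the proof of Theorem~\ref{th:laplace} depends on the identity \eqref{eq:chi}, which is special to squares.

\begin{question}
Can the formula $\E\,\ee^{-\theta Z}=\Psi(\theta)$ be read off directly from the continuum random tree?
\end{question}

\end{document}
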